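# Extension dimension by way of closed covers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Dydak's theorem that every paracompact space has an extension dimension.

> **Theorem.** For every paracompact space $X$ there is a CW complex $K$ with two properties:
>
> a. $K$ is an absolute extensor of $X$ up to homotopy.
>
> b. If a paracompact space $Y$ has $K$ as an absolute extensor up to homotopy, then every CW complex that is an absolute extensor of $X$ up to homotopy is also one of $Y$.

We replace maps by locally finite families of closed sets with prescribed nerve. Extending a map then becomes enlarging the sets until they cover the space. No theory of retracts is needed.

*Keywords:* extension dimension, paracompact spaces, closed covers, nerves. *MSC:* 54C55, 54F45.

## 1. Introduction

Extension dimension is due to Dranishnikov [Dr], who considered compact Hausdorff spaces. It measures a space by the CW complexes into which maps from closed subsets can be extended. The basic question is whether one such complex governs all the others.

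Dranishnikov and Dydak [D-D] answered this question for separable metrizable spaces. Ivanšić and Rubin did so for stratifiable spaces [I-R₁] and later for a wider class [I-R₂]. On a general paracompact space, a map from a closed set to a CW complex may fail to extend even over a neighborhood [D-P]. Dydak [Dy₁] therefore worked with the following notion.

**1.1. Definition.** A space $P$ is an **absolute extensor of $X$ up to homotopy**, written $P\in AE_h(X)$, if for every closed $A\subset X$ and every map $f:A\to P$ there is a map $g:X\to P$ with $g|A\simeq f$.

This property depends only on the homotopy type of $P$. Our aim is a new proof of the main result of [Dy₁]. Paracompact spaces are assumed Hausdorff.

**1.2. Theorem (Dydak).** *For every paracompact space $X$ there is a CW complex $K$ such that*

*a. $K\in AE_h(X)$;*

*b. if $P\in AE_h(X)$ is a CW complex and $Y$ is a paracompact space with $K\in AE_h(Y)$, then $P\in AE_h(Y)$.*

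We keep the outline used in [Dy₁], which goes back to [Dr] and [D-D]: assemble the small extensors of $X$ into one complex, and recover every other extensor as a directed union of small ones. In [Dy₁] this rests on a theory of locally compact maps, comprising approximation results (2.3–2.7), a union theorem (2.9), and theorems on extension into cones, over neighborhoods and of homotopies (2.10–2.13).

Here the outline is carried out with finite sets of vertices in place of maps. The union theorem then needs no preparation. The topology of polyhedra enters only in the translation of Section 2, where one Urysohn function does the work of the extension theorems.

We use the following textbook facts, and no result of the papers above.

- **(F1)** A paracompact space is normal. Each of its open covers $\{U_i\}$ admits a partition of unity $\{q_i\}$ whose closed supports form a locally finite family and satisfy $\operatorname{supp}q_i\subset U_i$ [En, §5.1].
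- **(F2)** Every CW complex is homotopy equivalent to a polyhedron with the weak topology [Ha, Theorem 2C.5].
- **(F3)** A homotopy of such a polyhedron is continuous if it is continuous on $\Delta\times[0,1]$ for every closed simplex $\Delta$ [Ha, Theorem A.6].

By a **complex** we mean a family $L$ of finite sets, its simplices, that contains $\emptyset$ and is closed under taking subsets.

**1.3. Definition.** A **labelling** of a space $X$ in $L$ is a function $\sigma:X\to L$ such that, for each $x\in X$, we have $\sigma(y)\subset\sigma(x)$ for all $y$ near $x$. It is **full** if it never takes the value $\emptyset$. The complex $L$ **fills** $X$ if every labelling of $X$ in $L$ is contained, pointwise, in a full one.

Thus a labelling is a locally finite family of closed sets $A_v=\{x: v\in\sigma(x)\}$ whose nerve lies in $L$. It is full when these sets cover $X$. Three observations are immediate from the definition.

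1. For a subcomplex $L'\subset L$, the set $\{x:\sigma(x)\in L'\}$ is open. In particular $\{x:\sigma(x)\neq\emptyset\}$ is closed.
2. A labelling of a closed subset of $X$, extended by $\emptyset$, is a labelling of $X$. Hence a complex that fills $X$ fills each closed subset of $X$.
3. If $\sigma_i$ are labellings and the sets $\{x:\sigma_i(x)\ne\emptyset\}$ form a locally finite family, then $\bigcup_i\sigma_i$ is a labelling, provided its values lie in $L$.

The following theorem is the heart of the proof.

**1.4. Theorem.** *Let $Y$ be paracompact, and let $L$ be the union of a well-ordered increasing family of subcomplexes $L_\alpha$. If every $L_\alpha$ fills $Y$, then so does $L$.*

*Proof.* Let $\sigma:Y\to L$ be a labelling. The open sets $\{y:\sigma(y)\in L_\alpha\}$ cover $Y$. By (F1) there is a locally finite closed cover $\{F_\alpha\}$ of $Y$ with $\sigma(y)\in L_\alpha$ for $y\in F_\alpha$. We choose recursively labellings $\rho_\alpha:Y\to L_\alpha$ that are empty off $F_\alpha$ and satisfy
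$$\emptyset\ne\rho_\alpha(y)\supset\sigma(y)\cup\bigcup_{\beta<\alpha}\rho_\beta(y)\qquad(y\in F_\alpha).\tag{$*$}$$

Suppose this has been done below $\alpha$. By $(*)$, the simplex $\sigma(y)$ and the nonempty simplices $\rho_\beta(y)$, $\beta<\alpha$, form a finite chain under inclusion. Their union is therefore one of them, and it lies in $L_\alpha$ when $y\in F_\alpha$. By observation 3, the right side of $(*)$ is a labelling of $F_\alpha$ in $L_\alpha$. By observation 2, we can enlarge it to a full labelling of $F_\alpha$ in $L_\alpha$ and extend the result by $\emptyset$. This is $\rho_\alpha$.

The same chain argument shows that $\bigcup_\alpha\rho_\alpha$ is a labelling of $Y$ in $L$. Since the $F_\alpha$ cover $Y$, it is full and contains $\sigma$. ∎

**1.5. Corollary.** *Let $Y$ be paracompact. Let $L=\bigcup_T L_T$, where $T$ runs over the finite subsets of a set $S$ and $L_T\subset L_{T'}$ for $T\subset T'$. If every subcomplex $L_T$ fills $Y$, then so does $L$.*

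*Proof.* We use induction on the cardinality of $S$. If $S$ is finite, then $L=L_S$. Otherwise identify $S$ with its cardinal $\gamma$. For $\alpha<\gamma$ the complex $\bigcup_{T\subset\alpha}L_T$ fills $Y$ by the inductive hypothesis. These complexes increase with $\alpha$ and their union is $L$, so 1.4 applies. ∎

Several ingredients have classical sources. Enlarging closed sets subject to a condition on their nerve is an old way to describe covering dimension (compare [He]), and Fedorchuk [Fe] developed this approach for finite complexes. Theorem 2.2 below is a locally finite relative of those descriptions. The recursion in 1.4 resembles the proof that softness of sheaves is a local property [Go]. The passage from chains to directed families in 1.5 is Iwamura's argument (see [Ma]).

## 2. Labellings and maps to polyhedra

Let $|L|$ be the polyhedron of $L$ with the weak topology, and write $p_v$ for the barycentric coordinates of $p\in|L|$. Put
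$$\ell(p)=\{v:\ p_v\ge\tfrac12\max_w p_w\}.$$
For each $T\in L$, the set $\{p:\ell(p)\subset T\}$ meets every closed simplex in a relatively open set, so it is open. Hence $\ell$ is a full labelling of $|L|$, and every map $f$ into $|L|$ gives a full labelling $\ell\circ f$. The next lemma goes in the other direction.

**2.1. Lemma.** *Let $\sigma:X\to L$ be a labelling of a paracompact space. There are an open set $N\supset\{x:\sigma(x)\ne\emptyset\}$ and a map $f:N\to|L|$ such that $\sigma\subset\ell\circ f$ on $N$, and $f$ takes some neighborhood of each point into a finite subcomplex.*

*Proof.* The open sets $\{x:\sigma(x)\subset T\}$, $T\in L$, cover $X$. Let $\{q_T\}_{T\in L}$ be a partition of unity for this cover as in (F1). For each vertex $v$ put
$$\varphi_v=\max_{T}q_T-\max_{T\not\ni v}q_T\ \ge 0 .$$
Near any point only finitely many $q_T$ are nonzero. So the $\varphi_v$ are continuous, and locally all but finitely many of them vanish. They have two further properties.

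- If $q_T(x)$ is maximal, then $\varphi_v(x)=0$ for all $v\notin T$. Thus $\{v:\varphi_v(x)>0\}$ is a simplex of $L$.
- If $v\in\sigma(x)$, then $q_T(x)=0$ for all $T\not\ni v$. Thus $\varphi_v(x)=\max_Tq_T(x)$, which is positive and is the largest of the numbers $\varphi_w(x)$.

Let $N=\{x:\sum_w\varphi_w(x)>0\}$, and let $f(x)$ have coordinates $\varphi_v(x)/\sum_w\varphi_w(x)$. Locally $f$ has continuous coordinates and values in a finite subcomplex, so it is continuous. The second property gives the required inclusions. ∎

**2.2. Theorem.** *Let $X$ be paracompact. Then $|L|\in AE_h(X)$ if and only if $L$ fills $X$.*

*Proof.* Assume $|L|\in AE_h(X)$. Let $\sigma:X\to L$ be a labelling, put $A=\{x:\sigma(x)\ne\emptyset\}$, and take $f:N\to|L|$ from 2.1. Choose an open set $G$ with $A\subset G\subset\overline G\subset N$, and a map $u:X\to[0,1]$ equal to $1$ on $A$ and to $0$ off $G$.

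By assumption there are a map $g:X\to|L|$ and a homotopy $H:\overline G\times[0,1]\to|L|$ from $g|\overline G$ to $f|\overline G$. Put $h(x)=H(x,u(x))$ on $\overline G$ and $h=g$ on $X\setminus G$. Then $h$ is continuous and agrees with $f$ on $A$. So $\ell\circ h$ is a full labelling containing $\sigma$.

Conversely, assume that $L$ fills $X$. Let $f:A\to|L|$ be a map on a closed subset of $X$. Extend $\ell\circ f$ by $\emptyset$, enlarge it to a full labelling, and apply 2.1. This yields a map $g:X\to|L|$, locally with values in finite subcomplexes, such that
$$\ell(f(a))\subset\ell(g(a))\qquad(a\in A).$$

Let $r(p)$ be the point of $|L|$ whose coordinates are proportional to $\max(0,\,p_v-\frac12\max_wp_w)$. Since $r$ maps each closed simplex continuously into itself, the linear homotopy from the identity to $r$ is continuous by (F3). Hence $f\simeq r\circ f$.

The nonzero coordinates of $r(f(a))$ are indexed by vertices in $\ell(f(a))\subset\ell(g(a))$. So $r(f(a))$ lies in the smallest closed simplex containing $g(a)$. The linear homotopy from $r\circ f$ to $g|A$ is therefore defined, and locally it stays in a finite subcomplex. Its coordinates are continuous, so it is continuous. Thus $f\simeq g|A$. ∎

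*Remark.* The cut-off by $u$ is Borsuk's device from the homotopy extension theorem. The truncation defining $r$ is also standard; see [Dy₂], and compare [Dy₁, 2.6].

## 3. Existence of extension dimension

It remains to combine a set of complexes into one, and to break a large complex into small ones. For the first task we use a weak product, where the earlier proofs use a wedge. The second is a closure argument of Löwenheim–Skolem type, corresponding to [Dy₁, 3.2–3.3].

**3.1. Proposition.** *Let $X$ be a nonempty paracompact space, and let $\{M_s\}_{s\in S}$ be a set of complexes that fill $X$. There is a complex $K$ that fills $X$, such that every space filled by $K$ is filled by each $M_s$.*

*Proof.* Since $X\neq\emptyset$, each $M_s$ has a vertex $b_s$. The vertices of $K$ are the tuples $(v_s)_{s\in S}$, with $v_s$ a vertex of $M_s$ and $v_s=b_s$ for all but finitely many $s$. A finite set of tuples is a simplex if its image under each projection $\pi_s$ is a simplex of $M_s$. For finite $T\subset S$, let $K_T$ consist of the simplices all of whose vertices have $v_s=b_s$ for $s\notin T$.

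Let $\sigma:X\to K_T$ be a labelling. For $s\in T$, enlarge $\pi_s\sigma$ to a full labelling $\rho_s:X\to M_s$. For $s\notin T$, put $\rho_s(x)=\{b_s\}$. Then $x\mapsto\prod_s\rho_s(x)$ is a full labelling in $K_T$ containing $\sigma$. So each $K_T$ fills $X$, and $K$ fills $X$ by 1.5.

Now suppose that $K$ fills $Y$, and identify $M_s$ with $K_{\{s\}}$. A labelling $\sigma:Y\to M_s$ is contained in a full labelling $\rho:Y\to K$. Then $\pi_s\rho$ is a full labelling in $M_s$ containing $\sigma$. ∎

**3.2. Proposition.** *Let $X$ be a space of cardinality at most $\kappa$, where $\kappa$ is infinite. Let $L$ be a complex that fills $X$. To each finite set $T$ of vertices of $L$ one can assign a subcomplex $L_T$ so that*

*a. $L_T\subset L_{T'}$ for $T\subset T'$, and $L=\bigcup_TL_T$;*

*b. $L_T$ fills $X$ and has at most $2^\kappa$ vertices.*

*Proof.* For each labelling $\sigma:X\to L$ fix a full labelling $\sigma^*\supset\sigma$. For a set $W$ of vertices, let $c(W)$ be the set of all vertices used by the labellings $\sigma^*$, where $\sigma$ ranges over the labellings that use only vertices from $W$. The operation $c$ is monotone.

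Every labelling uses at most $\kappa$ vertices. If $W$ has at most $2^\kappa$ elements, then at most $(2^\kappa)^\kappa=2^\kappa$ labellings use only vertices from $W$. So $c(W)$ also has at most $2^\kappa$ elements.

Given $T$, define recursively
$$W_\alpha=T\cup\bigcup_{\beta<\alpha}c(W_\beta)\qquad(\alpha\le\kappa^+),$$
and let $L_T$ consist of the simplices of $L$ contained in $W_{\kappa^+}$. By induction, each $W_\alpha$ increases with $T$ and has at most $2^\kappa$ elements, since $\kappa^+\le2^\kappa$. Each simplex $T$ of $L$ belongs to $L_T$. This proves a and the bound in b.

Finally, let $\sigma:X\to L_T$ be a labelling. Because $\kappa^+$ is regular, the vertices used by $\sigma$ all lie in one $W_\alpha$ with $\alpha<\kappa^+$. Those used by $\sigma^*$ then lie in $W_{\alpha+1}$, so $\sigma^*$ takes values in $L_T$. ∎

**3.3. Proof of 1.2.** If $X$ is empty, take the empty complex. Otherwise choose an infinite cardinal $\kappa$ at least as large as the cardinality of $X$. Let $\{M_s\}_{s\in S}$ be the set of all complexes that fill $X$ and whose vertices are ordinals less than $2^\kappa$. Take $K$ from 3.1. We show that the CW complex $|K|$ has the required properties.

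By 2.2, $|K|\in AE_h(X)$, which is a.

For b, let $P\in AE_h(X)$ be a CW complex, and let $Y$ be paracompact with $|K|\in AE_h(Y)$. By (F2) we may assume $P=|L|$. By 2.2, $L$ fills $X$ and $K$ fills $Y$, so every $M_s$ fills $Y$ by 3.1. Each subcomplex $L_T$ given by 3.2 is isomorphic to some $M_s$, and therefore fills $Y$. By 1.5, $L$ fills $Y$. By 2.2, $P\in AE_h(Y)$. ∎

## References

[D-P] E. K. van Douwen and R. Pol, *Countable spaces without extension properties*, Bull. Acad. Polon. Sci. Sér. Sci. Math. Astronom. Phys. **25** (1977).

[Dr] A. N. Dranishnikov, *The Eilenberg–Borsuk theorem for mappings into an arbitrary complex*, Mat. Sb. **185** (1994), no. 4, 81–90.

[D-D] A. N. Dranishnikov and J. Dydak, *Extension dimension and extension types*, Proc. Steklov Inst. Math. **212** (1996), 55–88.

[Dy₁] J. Dydak, *Extension dimension for paracompact spaces*, Topology Appl. **140** (2004), 227–243. Statement numbers refer to arXiv:math/0210424.

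[Dy₂] J. Dydak, *Partitions of unity*, Topology Proc. **27** (2003), 125–171.

[En] R. Engelking, *General Topology*, Heldermann, Berlin, 1989.

[Fe] V. V. Fedorchuk, *Finite dimensions modulo simplicial complexes and ANR-compacta*, Mat. Vesnik **61** (2009), 25–52.

[Go] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, Paris, 1958.

[Ha] A. Hatcher, *Algebraic Topology*, Cambridge University Press, 2002.

[He] E. Hemmingsen, *Some theorems in dimension theory for normal Hausdorff spaces*, Duke Math. J. **13** (1946), 495–504.

[I-R₁] I. Ivanšić and L. R. Rubin, *Extension dimension of stratifiable spaces*, Kyungpook Math. J. **43** (2003), 383–395.

[I-R₂] I. Ivanšić and L. R. Rubin, *Extension dimension of a wide class of spaces*, J. Math. Soc. Japan **61** (2009), 1097–1110.

[Ma] G. Markowsky, *Chain-complete posets and directed sets with applications*, Algebra Universalis **6** (1976), 53–68.
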